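\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}

\title{Noise sensitivity of percolation on every temporal network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study percolation on an arbitrary finite directed acyclic graph, with
arbitrary probabilities on the arcs. This includes oriented percolation over any
graph, and spreading on any temporal network with independent contacts. We show
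that reachability is noise sensitive if and only if no bounded set of arcs helps
to predict it. When the probabilities stay away from $0$ and $1$, the condition
is simply that the largest influence tends to zero. No assumption is made on
geometry, symmetry or criticality. As an application, the lifetime of oriented
percolation over large arc-transitive graphs is noise sensitive, at every value
of the parameter, as soon as it tends to infinity.
\end{abstract}

\section{Introduction and main result}

An \emph{acyclic network} is a finite directed multigraph with no directed
cycle, together with a number $p_e\in[0,1]$ for each arc $e$. Each arc is open
with probability $p_e$, independently of the others. We write $\omega_e=1$ if
$e$ is open and $\omega_e=0$ otherwise, and call $e$ \emph{random} if $0<p_e<1$.
We write $a\to b$ if there is a directed open path, possibly of length zero,
from $a$ to $b$.

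Because arcs with $p_e=1$ are allowed, this covers many models. In a temporal
network, individuals meet at specified times, and each meeting passes on an
infection with some probability. To encode this, take a vertex for each
individual at each time, and join consecutive copies of an individual by an arc.
This arc is random if recovery is possible. A meeting is a single random arc,
with sure arcs leading into it from the participants and out of it to their next
copies. Oriented bond and site percolation and discrete-time contact processes
are also included, and sure arcs reduce a connection between two sets to a
connection between two vertices.

A \emph{reachability function of order $k$} is a function of the form
\[
F=\varphi\big(\ind_{\{a_1\to b_1\}},\dots,\ind_{\{a_k\to b_k\}}\big),
\qquad \varphi:\{0,1\}^k\to[0,1].
\]
Let $\omega^\eps$ be obtained from $\omega$ by resampling each arc independently
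with probability $\eps$, and put
$\Cov_\eps(F)=\Cov(F(\omega),F(\omega^\eps))$. A sequence $(F_n)$ is \emph{noise
sensitive} if $\Cov_\eps(F_n)\to0$ for every $\eps\in(0,1]$.

There is an obvious obstruction to noise sensitivity: a few arcs may carry real
information about $F$, and the noise may miss all of them. To measure this, write
$\omega_S=(\omega_e)_{e\in S}$ and set
\[
\beta_r(F)=\E\Big[\max_{|S|\le r}\big|\E[F\mid\omega_S]-\E[F]\big|\Big].
\]
The maximum is inside the expectation, so the $r$ arcs may be chosen after seeing
$\omega$. For general increasing functions this is not the only obstruction. The
majority of $n$ fair bits has $\beta_r\to0$ for every $r$, and it is not noise
sensitive. Our main result is that for reachability there is no other
obstruction.

\begin{theorem}\label{thm:main}
Fix $k$, and for each $n$ let $F_n$ be a reachability function of order $k$ on an
arbitrary acyclic network. Then $(F_n)$ is noise sensitive if and only if
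$\beta_r(F_n)\to0$ for every fixed $r$.
\end{theorem}

For a Boolean function $f$, the \emph{influence} $\Inf_e(f)$ is the probability
that $e$ is pivotal, meaning that changing $\omega_e$ changes $f$.

\begin{corollary}\label{cor:bounded}
Fix $\delta>0$. Let $f_n=\ind_{\{a_n\to b_n\}}$ on acyclic networks in which
every random arc has $p_e\in[\delta,1-\delta]$. Then $(f_n)$ is noise sensitive
if and only if $\max_e\Inf_e(f_n)\to0$, the maximum being over random arcs.
\end{corollary}

The condition in Theorem \ref{thm:main} can be checked without knowing where the
phase transition is, or what happens there. Let $G$ be a finite connected
\emph{arc-transitive} graph: its automorphisms act transitively on ordered pairs
of adjacent vertices. Examples are complete graphs, hypercubes and the tori
$(\mathbb Z/L\mathbb Z)^d$. In oriented percolation over $G$, each arc
$(x,t)\to(y,t+1)$, with $x,y$ adjacent and $t\in\{0,1,\dots\}$, is open with
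probability $p$. The \emph{lifetime} $\tau$ is the supremum of the levels $t$
that can be reached from level $0$. In the dynamical version of the model, each
arc is resampled at rate $1$, starting from equilibrium, and $\tau(s)$ denotes
the lifetime in the configuration at time $s$.

\begin{theorem}\label{thm:transitive}
Let $G_n$ be finite connected arc-transitive graphs whose numbers of vertices
tend to infinity. Let $p_n\in[0,1]$ be any sequence for which the lifetime
$\tau_n$ tends to infinity in probability.
\begin{enumerate}
\item[(a)] For every $\eps\in(0,1]$,
\[
\sup_{t,t'}\big|\P\big(\tau_n(\omega)\ge t,\ \tau_n(\omega^\eps)\ge t'\big)
-\P(\tau_n\ge t)\P(\tau_n\ge t')\big|\longrightarrow0.
\]
\item[(b)] There are exceptional times: for some sequence $q_n\to0$, whenever
$\P(\tau_n\ge t_n)\ge q_n$ we have
$\P\big(\sup_{s\in[0,1]}\tau_n(s)\ge t_n\big)\to1$.
\end{enumerate}
\end{theorem}

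\subsection{Further discussion around Theorem \ref{thm:main}}

Behind these results is the following estimate. It says that no acyclic network
can be correlated with a weighted count of its open arcs, if the weights are
small. Throughout, $\sigma_e^2=p_e(1-p_e)$.

\begin{theorem}\label{thm:linear}
There is a function $\psi$, with $\psi(\eta)\to0$ as $\eta\to0$, such that the
following holds. Let $f=\ind_{\{a\to b\}}$ on any acyclic network, and let
$h_e\in[0,\eta]$ satisfy $\sum_e\sigma_e^2h_e^2\le1$. Then
\[
\Cov\Big(f,\sum_eh_e\omega_e\Big)=\sum_e\sigma_e^2h_e\Inf_e(f)\le\psi(\eta).
\]
\end{theorem}

For example, suppose that there are $n$ random arcs, all with the same fixed
parameter $p$. Moore and Shannon \cite{MS} showed that the slope of the
reliability function of a network of $n$ relays is $O(\sqrt n)$. The same bound
holds for all increasing functions, and majority attains it. Taking $h_e$
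constant in Theorem \ref{thm:linear} shows that
$\frac{d}{dp}\P(a\to b)=o(\sqrt n)$, uniformly over acyclic networks.

The hypotheses above cannot simply be dropped. Join $a$ to $b$ by $n$ disjoint
paths of length two, with $p_e=n^{-1/2}$. All influences tend to zero, but an open
path survives the noise with probability at least $(1-\eps)^2$, and the event is
not noise sensitive. So in the sparse case one must consider sets of arcs. For
the same reason, the complete graph with $p_n=n^{-3/2}$ shows that Theorem
\ref{thm:transitive} needs $\tau_n\to\infty$. Independence also matters: if one
bit may control many arcs, then a directed grid can count the bits and compute
their majority.

Two questions are left open. First, our proof gives a tower-type dependence of
$\eta$ on $\psi$, so we obtain no useful rate in Theorem \ref{thm:main}. Can
$\psi$ be taken to be a power? Second, we use acyclicity in an essential way.
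Does Theorem \ref{thm:main} hold for all directed graphs?

\subsection{Background}

Noise sensitivity was introduced by Benjamini, Kalai and Schramm \cite{BKS}. They
proved that increasing functions of fair bits are noise sensitive exactly when
$\sum_e\Inf_e^2\to0$; see \cite{ABGM} for other fixed values of $p$. Corollary
\ref{cor:bounded} replaces this sum by its largest term. The difference is
substantial, since symmetry alone often makes each influence small, whereas
bounding the sum has required information about the model. In \cite{BKS} that
information is an exploration of planar percolation which is unlikely to examine
any given edge. Schramm and Steif \cite{SS} made this method quantitative and used
it to find exceptional times. Sharp planar results followed in \cite{GPS,TV}.

The criterion of \cite{BKS} breaks down for sparse random graphs, as Lubetzky and
Steif \cite{LS} discuss. Roberts and \c{S}eng\"ul \cite{RS} combined explorations
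with pivotality estimates to prove noise sensitivity, and the existence of
exceptional times, for the largest component of the critical
Erd\H{o}s--R\'enyi graph. Their conjectured noise threshold was proved by
Lubetzky and Peled \cite{LP}. Their conjectured constant for the dynamical maximum
was proved by Bhamidi, Budhiraja and Ray \cite{BBR}, and independently by Fernley,
Kolesnik and Roberts \cite{FKR}. Those results concern an undirected graph, and
ours do not contain them. We take two things from \cite{RS} as our starting point.
One is the call for probabilistic work on temporal networks, which are surveyed in
\cite{HS}. The other is the difficulty, met there, that a good exploration need
not be available.

The results that we know of for directed or non-Euclidean models treat one family
at a time. Examples are the Brownian web \cite{EF}, last-passage percolation
\cite{AHT} and hierarchical lattices \cite{ABMT}. On $\mathbb Z^d$, extinction at
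criticality \cite{BG} is the kind of input that makes explorations efficient.
Theorem \ref{thm:main} needs no such input. It applies equally when a positive
fraction of the network is reached from $a$ and a positive fraction leads to $b$.

\subsection{Proof ideas for Theorem \ref{thm:main}}

Section \ref{sec:fourier} reduces Theorem \ref{thm:main} to Theorem
\ref{thm:linear}. The reduction uses only that our class of functions is closed
under fixing bits. The role of bounded sets is as in the threshold theorems of
Friedgut and Bourgain \cite{Fr}, and the main tool is a fourth moment inequality
of Keevash, Lifshitz, Long and Minzer \cite{KLLM}.

To prove Theorem \ref{thm:linear} we list the arcs in time order and study the
closed pivotal arcs, which we call \emph{cut arcs}. Say that an arc is
\emph{shielded} if, given the past, it is extremely unlikely that its head leads
to $b$ while $a$ does not. Arcs reached from $a$ are usually shielded. The key
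observation is that, although the set reached from $a$ may be very complicated,
the shielded set is close to a union of boundedly many deterministic cells. This
is because the past and the future are independent, so that $1-f$ is the kernel
of a Hilbert--Schmidt operator between them.

We may ignore cut arcs whose past alone, or whose future alone, is unusual. Take
two of the remaining cut arcs in the same cell. The past of the later one shows
that almost all arcs of the cell between them are shielded. The future of the
earlier one shows that a definite fraction of these arcs lead to $b$. These
statements conflict unless the two arcs are almost simultaneous. Finally, a
martingale identity in the style of Aizenman, Kesten and Newman \cite{AKN} shows
that few cut arcs can be almost simultaneous. The ingredients are proved in
Section \ref{sec:prelim} and combined in Section \ref{sec:linear}. The results
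stated at the start of the introduction are deduced in Section \ref{sec:ns}.

\section{Fourier analysis of functions of biased bits}\label{sec:fourier}

\subsection{Definitions and first results}

In this section $\omega$ is any finite family of independent bits with parameters
$p_e\in(0,1)$; non-random bits are treated as constants. Put $x_e=\omega_e-p_e$,
$x_T=\prod_{e\in T}x_e$ and $\sigma_T^2=\prod_{e\in T}\sigma_e^2$. Let $D_eF$ be
the value of $F$ with $\omega_e=1$ minus its value with $\omega_e=0$. Let
$D_T=\prod_{e\in T}D_e$ and $d_T=d_T(F)=\E[D_TF]$. The functions $x_T$ are
orthogonal, and we have the standard identities
\begin{equation}\label{eq:fourier}
F=\sum_Td_Tx_T,\qquad
\E[F\mid\omega_S]=\sum_{T\subset S}d_Tx_T,\qquad
\E[(D_UF)^2]=\sum_{T\supset U}\sigma_{T\setminus U}^2d_T^2,
\end{equation}
and
\begin{equation}\label{eq:noise}
\Cov\big(F(\omega),F'(\omega^\eps)\big)
=\sum_{T\ne\emptyset}(1-\eps)^{|T|}\sigma_T^2\,d_T(F)\,d_T(F').
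\end{equation}
If $F$ takes values in $[0,1]$, then $\sum_T\sigma_T^2d_T^2\le1$ and
$|D_UF|\le2^{|U|}$.

The next lemma is a version of the hypercontractive inequality of \cite{KLLM}. We
include a proof because our bits have unequal parameters.

\begin{lemma}\label{lem:fourth}
If $H=\sum_{|T|=j}c_Tx_T$, then
$\E[H^4]\le16^j\sum_U\sigma_U^2\,\E[(D_UH)^2]^2$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the linear operator with $\mathcal Nx_T=2^{-|T|}x_T$. It
suffices to show that for all functions $H$ and $H'$,
\begin{equation}\label{eq:bilinear}
\E[(\mathcal NH)^2(\mathcal NH')^2]
\le\sum_U\sigma_U^2\,\E[(D_UH)^2]\,\E[(D_UH')^2].
\end{equation}
We use induction on the number of bits, the case of no bits being trivial. Single
out one bit, with centred value $x$ and variance $\sigma^2$. Write $H=A+xB$ and
$H'=A'+xB'$, where $A,B,A',B'$ depend on the other bits, and let $a,b,a',b'$ be
their images under $\mathcal N$. Note that $|\E x^3|$ and $\E x^4$ are at most
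$\sigma^2$. Averaging over $x$ alone and using $2|uv|\le u^2+v^2$ gives
\begin{align*}
\E_x\big[(a+\tfrac x2b)^2(a'+\tfrac x2b')^2\big]
&\le a^2a'^2+\tfrac{\sigma^2}4\big(a^2b'^2+b^2a'^2+4|aba'b'|\big)\\
&\qquad+\tfrac{\sigma^2}4\big(|ab|b'^2+|a'b'|b^2\big)
+\tfrac{\sigma^2}{16}b^2b'^2\\
&\le a^2a'^2+\sigma^2\big(a^2b'^2+b^2a'^2+b^2b'^2\big).
\end{align*}
Apply the induction hypothesis to each of the four terms. Writing
$A_U=\E[(D_UA)^2]$, and similarly for $B,A',B'$, the left side of
\eqref{eq:bilinear} is at most
\[
\sum_U\sigma_U^2\big[(A_U+\sigma^2B_U)(A'_U+\sigma^2B'_U)+\sigma^2B_UB'_U\big],
\]
where $U$ runs over sets of the other bits. This is the right side of
\eqref{eq:bilinear}.
\end{proof}

\subsection{Large coefficients}

We first show that $\beta_j$ controls the coefficients $d_T$ that are not small.

\begin{lemma}\label{lem:large}
If $F$ takes values in $[0,1]$, then for all $j\ge1$ and $\eta>0$,
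\[
\sum_{|T|=j,\ |d_T|>\eta}\sigma_T^2d_T^2\le256^j\eta^{-3}\beta_j(F).
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the family of sets in the sum. Call the less likely value of
each bit \emph{rare}, breaking ties arbitrarily. It has probability
$q_e\in[\sigma_e^2,2\sigma_e^2]$, and when it occurs $|x_e|\ge1/2$. Put
$q_T=\prod_{e\in T}q_e$, and let $Z$ count the sets $T\in\mathcal B$ all of whose
bits are rare. The sum in the lemma is at most $4^j\E[Z]$.

For $|U|\le j$, the last identity in \eqref{eq:fourier} gives
\[
\sum_{T'\in\mathcal B,\ T'\supset U}q_{T'\setminus U}
\le2^j\eta^{-2}\E[(D_UF)^2]\le8^j\eta^{-2}.
\]
Splitting $\E[Z^2]=\sum_{T,T'\in\mathcal B}q_{T\cup T'}$ according to
$U=T\cap T'$, we find $\E[Z^2]\le16^j\eta^{-2}\E[Z]$. By Cauchy--Schwarz,
$\P(Z>0)\ge16^{-j}\eta^2\E[Z]$.

When $Z>0$, some $T$ of size $j$ has $|d_Tx_T|>2^{-j}\eta$. Since
\[
d_Tx_T=\sum_{S\subset T}(-1)^{|T\setminus S|}\big(\E[F\mid\omega_S]-\E[F]\big),
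\]
one of these $2^j$ terms exceeds $4^{-j}\eta$ in absolute value. Hence
$\beta_j(F)\ge64^{-j}\eta^3\E[Z]$, and the lemma follows.
\end{proof}

\subsection{Small coefficients}

Let $\mathcal C$ be a class of $[0,1]$-valued functions, each with its own
product measure. Suppose that fixing the values of some bits of a function in
$\mathcal C$ always gives a function in $\mathcal C$. Define
\[
\Psi_j(\eta)=\sup_{F\in\mathcal C}\sum_{|T|=j}\sigma_T^2\min(d_T^2,\eta^2).
\]

\begin{proposition}\label{prop:small}
If $\Psi_1(\eta)\to0$ as $\eta\to0$, then $\Psi_j(\eta)\to0$ as $\eta\to0$ for
every $j\ge1$.
\end{proposition}

\begin{proof}
We use induction on $j$. Let $j\ge2$ and $F\in\mathcal C$. For $|T|=j$ put
$c_T=\operatorname{sign}(d_T)\min(|d_T|,\eta)$, and put $c_T=0$ for other sets.
It suffices to bound $\Sigma=\sum_T\sigma_T^2c_Td_T$.

For non-empty $U$ let $m_U=\sum_{T\supset U}\sigma_{T\setminus U}^2c_T^2$. If
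$|U|\ge j$ then $m_U\le\eta^2$. If $|U|<j$ and $T\supset U$, then $d_T$ is a signed
sum of the coefficients $d_{T\setminus U}$ of the $2^{|U|}$ functions obtained by
fixing the bits in $U$. The map $t\mapsto\min(|t|,\eta)$ is subadditive, so
Minkowski's inequality gives $m_U\le4^{|U|}\Psi_{j-|U|}(\eta)$. Thus
\begin{equation}\label{eq:mU}
m_U\le m(\eta):=\eta^2+4^j\max_{1\le i<j}\Psi_i(\eta),
\qquad\text{and also}\qquad
\sum_{U\ne\emptyset}\sigma_U^2m_U\le2^j.
\end{equation}
By the induction hypothesis, $m(\eta)\to0$ as $\eta\to0$.

Let $R$ be a uniformly random set of bits, independent of $\omega$. For
$e\notin R$ put
\[
g_e=\sum_{U\subset R}d_{U\cup\{e\}}x_U,\qquad
H_e=\sum_{U\subset R}c_{U\cup\{e\}}x_U,
\]
and for $e\in R$ put $g_e=H_e=0$. By orthogonality,
\[
\E\sum_e\sigma_e^2g_eH_e=j2^{-j}\Sigma,\qquad \E\sum_e\sigma_e^2H_e^2\le j.
\]
By Lemma \ref{lem:fourth}, applied conditionally on $R$, and by \eqref{eq:mU},
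\[
\E\sum_e\sigma_e^2H_e^4\le16^jj\sum_{U\ne\emptyset}\sigma_U^2m_U^2
\le j32^jm(\eta).
\]
The $g_e$ are the first-level coefficients of the function obtained from $F$ by
fixing the bits in $R$ to $\omega_R$. That function is in $\mathcal C$. So for
every $\gamma>0$,
\[
\sum_e\sigma_e^2g_e^2\ind_{\{|g_e|\le\gamma\}}\le\Psi_1(\gamma),\qquad
\sum_e\sigma_e^2|g_e|^{4/3}\ind_{\{|g_e|>\gamma\}}
\le\gamma^{-2/3}\sum_e\sigma_e^2g_e^2\le\gamma^{-2/3}.
\]
Use Cauchy--Schwarz where $|g_e|\le\gamma$, and H\"older's inequality with
exponents $4/3$ and $4$ elsewhere. This gives
\[
j2^{-j}\Sigma\le\big(j\Psi_1(\gamma)\big)^{1/2}
+\gamma^{-1/2}\big(j32^jm(\eta)\big)^{1/4}.
\]
The bound does not depend on $F$. Let $\eta\to0$ and then $\gamma\to0$.
\end{proof}

\section{Pivotal arcs in acyclic networks}\label{sec:prelim}

In this section and the next, $f$, $(h_e)$ and $\eta$ are as in Theorem
\ref{thm:linear}. Since there are no directed cycles, we may label the arcs
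$E=\{1,\dots,N\}$ so that labels increase along every directed path. Let $\F_t$
be generated by $\omega_1,\dots,\omega_t$. Conditional expectations given $\F_t$
are defined by integrating out the later bits. We keep the notation
$x_e=\omega_e-p_e$, and set
\[
A_e=\{a\to\text{tail of }e\},\qquad B_e=\{\text{head of }e\to b\},\qquad
C_e=A_e\cap B_e\cap\{f=0\}.
\]
The event $A_e$ depends only on arcs before $e$, and $B_e$ only on arcs after
$e$. The event $C_e$ occurs exactly when $e$ is closed and pivotal, and then we
call $e$ a \emph{cut arc}. Define a deterministic measure $w$, which we call
\emph{weight}, and a random measure $\mu$ on $E$ by
\[
w_e=\sigma_e^2h_e^2,\qquad \mu_e=p_eh_e\ind_{C_e}.
\]
Then $w(E)\le1$ and $w_e\le\eta^2/4$. Since $\P(C_e)=(1-p_e)\Inf_e(f)$, the
quantity in Theorem \ref{thm:linear} is $\E[\mu(E)]$.

\subsection{Unusual pasts and unusual futures}

The first lemma is the orthogonality argument that underlies revealment bounds
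\cite{OS,SS}.

\begin{lemma}\label{lem:predictable}
Let $(S_e)_{e\in E}$ be events. Suppose either that each $S_e$ depends only on
arcs before $e$, or that each $S_e$ depends only on arcs after $e$. Then
\[
\E\Big[\sum_e\mu_e\ind_{S_e}\Big]\le\Big(\sum_ew_e\P(S_e)\Big)^{1/2}.
\]
In particular $\E[\mu(E)]\le1$.
\end{lemma}

\begin{proof}
Neither $S_e$ nor $D_ef$ depends on $\omega_e$. Therefore
\[
\E[\mu_e\ind_{S_e}]=\sigma_e^2h_e\E[\ind_{S_e}D_ef]=\E[f\,h_ex_e\ind_{S_e}].
\]
Under either hypothesis the variables $h_ex_e\ind_{S_e}$ are orthogonal, with
second moments $w_e\P(S_e)$. Sum over $e$ and apply Cauchy--Schwarz.
\end{proof}

\subsection{Cut arcs do not concentrate}

Next we write $\mu$ as a difference of two martingales. This adapts the device
of Aizenman, Kesten and Newman \cite{AKN}; see also Cerf \cite{Ce}.

\begin{lemma}\label{lem:moments}
For every deterministic $Y\subset E$,
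\[
\E[\mu(Y)^2]\le4w(Y),\qquad \E[\mu(Y)^4]\le128\,w(Y)\big(w(Y)+\eta^2\big).
\]
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices $u$ with $u\to b$. Let $A_e^*$ be the event that
the head of $e$ is outside $W$, and that the tail of $e$ can be reached from $a$
using only open arcs whose heads are outside $W$. Put
\[
M=\sum_{e\in Y}h_ex_e\ind_{A_e},\qquad M^*=\sum_{e\in Y}h_ex_e\ind_{A_e^*}.
\]
On $\{f=0\}$, no vertex reached from $a$ lies in $W$, so
$\ind_{A_e}=\ind_{A_e^*}+\ind_{C_e}$. Cut arcs have $x_e=-p_e$, and hence
$\mu(Y)=M^*-M$ on this event. On $\{f=1\}$ we have $\mu=0$. In both cases
$\mu(Y)\le|M|+|M^*|$.

The partial sums of $M$, taken in increasing order of $e$, form a martingale. For
a fixed set $W_0$, the event $\{W=W_0\}$ is determined by the arcs with head in
$W_0$. Given this event, the other arcs are independent with their original laws,
and $A_e^*$ depends only on those of them that come before $e$. So, conditionally
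on $W$, the partial sums of $M^*$ also form a martingale.

For either martingale, the increment $\Delta$ at $e$ has $|\Delta|\le\eta$ and
conditional variance at most $w_e$. So every partial sum $L$ has
$\E[L^2]\le w(Y)$. If $L$ is the sum just before $e$, then
\[
\E[(L+\Delta)^4]-\E[L^4]\le w_e\,\E\big[6L^2+4\eta|L|+\eta^2\big]
\le w_e\big(8w(Y)+3\eta^2\big).
\]
Thus $M$ and $M^*$ have second moments at most $w(Y)$ and fourth moments at most
$8w(Y)(w(Y)+\eta^2)$. The lemma follows from the triangle inequality in $L^2$ and
$L^4$.
\end{proof}

\subsection{A partition into boundedly many cells}

For each arc define
\[
v_e=\P\big(B_e\cap\{f=0\}\mid\F_{e-1}\big).
\]
This is usually small when $A_e$ occurs. Indeed $\E[v_e\ind_{A_e}]=\P(C_e)$ and
$w_e\P(C_e)\le\eta\,\E[\mu_e]$, so Lemma \ref{lem:predictable} gives
\begin{equation}\label{eq:vsmall}
\sum_ew_e\E[v_e\ind_{A_e}]\le\eta.
\end{equation}
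The following lemma says that, up to a small error, there are only boundedly many
different random variables $v_e$. The use of positive association in its first
step follows Roberts and \c{S}eng\"ul \cite[Lemma 6.1]{RS}.

\begin{lemma}\label{lem:cells}
For every $\delta\in(0,1)$ there is an integer $Q(\delta)\ge1$, depending on
nothing else, with the following property. If $\eta\le\delta/2$, then there are a
deterministic partition of $E$ into at most $Q(\delta)$ cells, and a random
variable $v_Y$ for each cell $Y$, such that
\[
\sum_Y\sum_{e\in Y}w_e\,\E|v_e-v_Y|\le\delta.
\]
\end{lemma}

\begin{proof}
Put $\alpha=\delta^2/4$. Since $w_e\le\alpha/2$, we can split $E$ into at most
$2/\alpha+1$ intervals $(t_{i-1},t_i]$, each of weight at most $\alpha$. For
$e\in(t_{i-1},t_i]$ put $u_e=\E[v_e\mid\F_{t_{i-1}}]$.

We first compare $v_e$ with $u_e$. Let $M_t=\P(f=0\mid\F_t)$. Then
\[
M_{e-1}=v_e+\P\big(B_e^c\cap\{f=0\}\mid\F_{e-1}\big).
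\]
Both terms on the right are decreasing functions of
$\omega_1,\dots,\omega_{e-1}$, because $f$ is increasing and $B_e$ does not depend
on these bits. By Harris' inequality \cite{Ha}, their covariance given
$\F_{t_{i-1}}$ is non-negative. Hence the conditional variance of $v_e$ is at most
that of $M_{e-1}$, and
\[
\E[(v_e-u_e)^2]\le\E[(M_{e-1}-M_{t_{i-1}})^2]\le\E[(M_{t_i}-M_{t_{i-1}})^2].
\]
The last quantities sum over $i$ to at most $1$. So
$\sum_ew_e\E[(v_e-u_e)^2]\le\alpha$, and by Cauchy--Schwarz
\begin{equation}\label{eq:vu}
\sum_ew_e\,\E|v_e-u_e|\le\delta/2.
\end{equation}

Now fix $i$, and write $\omega=(\xi,\zeta)$, where $\xi$ consists of the first
$t_{i-1}$ bits. Define an operator from $L^2$ functions of $\zeta$ to $L^2$
functions of $\xi$ by
\[
Kg(\xi)=\E_\zeta\big[(1-f(\xi,\zeta))\,g(\zeta)\big].
\]
For $e\in(t_{i-1},t_i]$ the event $B_e$ depends only on $\zeta$, and
$u_e=K\ind_{B_e}$. The kernel of $K$ is bounded by $1$, so the squares of its
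singular values sum to at most $1$. Put $j=\lceil16/\delta^2\rceil$. All singular
values after the $j$th are at most $\delta/4$. The image of the unit ball under
$K$ therefore lies within distance $\delta/4$ of the unit ball of a subspace of
dimension at most $j$. That ball has a $\delta/4$-net with at most
$(1+8/\delta)^j$ points.

Assign each $e\in(t_{i-1},t_i]$ to a point of the net within $L^2$ distance
$\delta/2$ of $u_e$. The arcs assigned to one point form a cell $Y$, and we let
$v_Y$ be that point. Doing this for every $i$ gives at most
$(2/\alpha+1)(1+8/\delta)^j$ cells. Together with \eqref{eq:vu}, this proves the
lemma.
\end{proof}

\section{Reachability is uncorrelated with weighted counts}\label{sec:linear}

We now prove Theorem \ref{thm:linear}. Fix $\kappa\in(0,1/2)$. We show that
$\E[\mu(E)]\le16\kappa$ whenever $\eta$ is below a positive threshold that
depends only on $\kappa$. Let $\nu=w\otimes\P$. This is a measure on pairs
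$(e,\omega)$, of total mass at most $1$.

\subsection{Choosing the parameters}

We need a threshold for $v_e$ that is tiny compared with the reciprocal of the
number of cells. We find one by a pigeonhole argument, of the kind used for the
strong regularity lemma \cite{AFKS}. Starting from $\theta_0=1$, define
\[
Q_j=Q(\kappa^4\theta_j/4),\qquad \rho_j=(\kappa/Q_j)^4,\qquad
\theta_{j+1}=\kappa^4\rho_j\theta_j.
\]
Let $j_*=\lceil\kappa^{-4}\rceil$, and assume that $\eta\le\theta_{j_*}$. The
intervals $(\theta_{j+1},\theta_j]$ are disjoint, so for some $j<j_*$,
\begin{equation}\label{eq:gap}
\nu(\theta_{j+1}<v_e\le\theta_j)\le\kappa^4.
\end{equation}
Fix this $j$, and write $\theta=\theta_j$, $\theta'=\theta_{j+1}$, $Q=Q_j$ and
$\rho=\rho_j$. Note that $\rho\le1/16$ and $\eta\le\theta'=\kappa^4\rho\theta$.

Apply Lemma \ref{lem:cells} with $\delta=\kappa^4\theta/4$. We obtain at most $Q$
cells. Let $Y(e)$ be the cell containing $e$. By Markov's inequality, that lemma
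and \eqref{eq:vsmall},
\begin{equation}\label{eq:markov}
\nu\big(|v_e-v_{Y(e)}|>\theta/4\big)\le\kappa^4,\qquad
\nu\big(A_e,\ v_e>\theta/4\big)\le4\eta/\theta\le\kappa^4.
\end{equation}
Call an arc \emph{shielded} if $v_e\le\theta'$, and \emph{exposed} otherwise. Call
a cell \emph{low} if $v_Y\le\theta/2$. Both notions depend on $\omega$. From
\eqref{eq:gap} and \eqref{eq:markov},
\begin{equation}\label{eq:low}
\nu\big(A_e,\ Y(e)\text{ is not low}\big)\le2\kappa^4,\qquad
\nu\big(e\text{ is exposed},\ Y(e)\text{ is low}\big)\le2\kappa^4.
\end{equation}

\subsection{Discarding irregular arcs}

A \emph{segment} of a cell $Y$ is a set $Y\cap[e,e']$, where $e\le e'$ are in $Y$.
For each arc $e$ define two events:
\begin{itemize}
\item $S_e^-$ is the event that $A_e$ occurs and some segment $J$ of $Y(e)$ with
last element $e$ satisfies
\[
w\{z\in J:z\text{ is exposed}\}>\kappa^2w(J);
\]
\item $S_e^+$ is the event that $B_e$ occurs and some segment $J$ of $Y(e)$ with
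first element $e$ satisfies
\[
w\{z\in J:B_z\text{ occurs}\}<2\kappa^2w(J).
\]
\end{itemize}
Call $e$ \emph{irregular} if one of these events occurs, and \emph{regular}
otherwise.

\begin{lemma}\label{lem:irregular}
We have $\E\big[\mu\{e:e\text{ is irregular}\}\big]\le4\kappa$.
\end{lemma}

\begin{proof}
We use the covering argument of the one-sided maximal inequality. Fix $\omega$ and
a cell $Y$. Take the last $e\in Y$ for which $S_e^-$ occurs, together with a
segment that witnesses this. Repeat among the arcs before that segment. This covers
all $e\in Y$ for which $S_e^-$ occurs by disjoint witnessing segments. Their total
weight is at most $\kappa^{-2}$ times the weight of the exposed arcs of $Y$. We use
this bound in low cells, and the inclusion $S_e^-\subset A_e$ in the other cells.
By \eqref{eq:low},
\[
\sum_ew_e\P(S_e^-)\le2\kappa^2+2\kappa^4\le4\kappa^2.
\]

In the same way, starting from the first arc, the $e\in Y$ for which $S_e^+$
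occurs can be covered by disjoint witnessing segments $J$. All these arcs satisfy
$B_e$, so their weight in each $J$ is less than $2\kappa^2w(J)$. Hence
\[
\sum_ew_e\P(S_e^+)\le2\kappa^2.
\]

For $z\le e$ the variable $v_z$ is $\F_{e-1}$-measurable, so $S_e^-$ depends only
on arcs before $e$. For $z\ge e$ the event $B_z$ depends only on arcs after $e$, and
therefore so does $S_e^+$. Two applications of Lemma \ref{lem:predictable} give the
bound $2\kappa+\sqrt2\kappa\le4\kappa$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:linear}}

Let
\[
X=\ind_{\{f=0\}}\;w\{z\in E:z\text{ is shielded and }B_z\text{ occurs}\}.
\]
Conditioning the term for $z$ on $\F_{z-1}$ gives
$\E[X]=\sum_zw_z\E[v_z\ind_{\{v_z\le\theta'\}}]\le\theta'\le\kappa^4\rho$. So
$\P(X>\kappa^2\rho)\le\kappa^2$. By Cauchy--Schwarz and Lemma \ref{lem:moments},
\begin{equation}\label{eq:bad}
\E\big[\mu(E)\ind_{\{X>\kappa^2\rho\}}\big]\le2\kappa.
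\end{equation}

Suppose now that $X\le\kappa^2\rho$, and that a cell $Y$ contains a regular cut
arc. In particular $f=0$. Let $e\le e'$ be the first and last regular cut arcs in
$Y$, and put $J=Y\cap[e,e']$. Since $A_{e'}$ occurs and $S_{e'}^-$ does not, the
exposed arcs of $J$ have weight at most $\kappa^2w(J)$. Since $B_e$ occurs and
$S_e^+$ does not, the arcs $z\in J$ for which $B_z$ occurs have weight at least
$2\kappa^2w(J)$. Hence $X\ge\kappa^2w(J)$, and so $w(J)\le\rho$. We have shown
that, in each cell, the regular cut arcs lie in a single segment of weight at most
$\rho$.

This segment is random, so we cover it by deterministic ones. Since $w_e\le\rho$, we
can divide each cell into consecutive segments, called blocks, of weight at most
$2\rho$, in such a way that all but the last have weight greater than $\rho$. A
segment of weight at most $\rho$ meets at most two blocks. Thus on
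$\{X\le\kappa^2\rho\}$,
\[
\mu\{e:e\text{ is regular}\}\le2Q\max_{\Lambda}\mu(\Lambda),
\]
where $\Lambda$ runs over all blocks of all cells. By Lemma \ref{lem:moments} and
the bound $\eta^2\le\rho$,
\[
\E\Big[\max_\Lambda\mu(\Lambda)\Big]
\le\Big(\sum_\Lambda\E[\mu(\Lambda)^4]\Big)^{1/4}
\le(384\rho)^{1/4}\le\frac{5\kappa}{Q}.
\]
Combining this with Lemma \ref{lem:irregular} and \eqref{eq:bad}, we obtain
\[
\E[\mu(E)]\le4\kappa+2\kappa+10\kappa=16\kappa.
\]
The threshold $\theta_{j_*}$ depends only on $\kappa$, so Theorem
\ref{thm:linear} is proved. \qed

\section{Proving noise sensitivity}\label{sec:ns}

\subsection{General networks}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal C$ be the class of all reachability functions of order $k$ on acyclic
networks. Fixing a bit amounts to setting $p_e$ to $0$ or $1$, so $\mathcal C$ is
closed under this operation. Take $F=\varphi(f_1,\dots,f_k)$ in $\mathcal C$, where
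$f_i=\ind_{\{a_i\to b_i\}}$. For each random arc,
$|d_{\{e\}}|\le\sum_i\Inf_e(f_i)$. Put $h_e=\min(|d_{\{e\}}|,\eta)$ for random
arcs, and $h_e=0$ for the others. Then $\sum_e\sigma_e^2h_e^2\le1$, and Theorem
\ref{thm:linear} gives
\[
\sum_e\sigma_e^2h_e^2\le\sum_{i=1}^k\sum_e\sigma_e^2h_e\Inf_e(f_i)\le k\psi(\eta).
\]
Thus $\Psi_1\le k\psi$. By Proposition \ref{prop:small}, $\Psi_j(\eta)\to0$ as
$\eta\to0$ for every $j$. By \eqref{eq:noise} and Lemma \ref{lem:large}, for all $r$
and $\eta$,
\[
0\le\Cov_\eps(F_n)\le(1-\eps)^r
+\sum_{j=1}^r\Big(\Psi_j(\eta)+256^j\eta^{-3}\beta_j(F_n)\Big).
\]
If $\beta_j(F_n)\to0$ for all $j$, let $n\to\infty$, then $\eta\to0$, and then
$r\to\infty$. This shows that $(F_n)$ is noise sensitive.

Conversely, \eqref{eq:fourier} and Cauchy--Schwarz give, for every $S$ with
$|S|\le r$,
\[
\big|\E[F\mid\omega_S]-\E[F]\big|^2\le2^r\sum_{1\le|T|\le r}d_T^2x_T^2.
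\]
The right side does not depend on $S$. Taking expectations and using
\eqref{eq:noise}, we get $\beta_r(F)^2\le4^r\Cov_{1/2}(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
Write $I=\max_e\Inf_e(f)$. Since $f$ is increasing,
$\E[f\mid\omega_e]-\E[f]=x_e\Inf_e(f)$, and so $\beta_1(f)\ge\delta I$. Now let $S$
be a set of at most $r$ random arcs. Changing one bit $e$ of $\omega_S$ changes
$\E[f\mid\omega_S]$ by $\E[D_ef\mid\omega_{S\setminus\{e\}}]$. This is at most
$\delta^{-r}I$, because $D_ef\ge0$ and each value of $\omega_{S\setminus\{e\}}$ has
probability at least $\delta^r$. Hence $\beta_r(f)\le r\delta^{-r}I$. Apply Theorem
\ref{thm:main}.
\end{proof}

\subsection{Arc-transitive graphs}

Let $G=G_n$ have $V$ vertices and degree $D$, and write $p=p_n$. For an integer
$t\ge0$, keep the levels $0,\dots,t$. Join a new vertex $a$ to level $0$, and level
$t$ to a new vertex $b$, by sure arcs. Then $f_{n,t}=\ind_{\{\tau_n\ge t\}}$ is the
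indicator of $\{a\to b\}$.

\begin{lemma}\label{lem:symmetric}
If $V\to\infty$ and $t=t_n\to\infty$, then $\beta_r(f_{n,t})\to0$ for every $r$.
\end{lemma}

\begin{proof}
Write $f=f_{n,t}$, and let $S$ be a set of at most $r$ arcs between the levels. By
monotonicity, $\E[f\mid\omega_S]$ lies between the means of $f$ with $S$ forced
closed and with $S$ forced open. We show that both means differ from $\E[f]$ by
$o(1)$, uniformly in $S$.

When $f=1$, choose an open path from level $0$ to level $t$ uniformly at random. It
uses one of the $VD$ arcs between each pair of consecutive levels. By symmetry, any
given arc is used with probability at most $1/(VD)$. So closing $S$ lowers $\E[f]$ by
at most $r/V$. An open pivotal arc lies on every such path, so we also have
\begin{equation}\label{eq:infsym}
p\Inf_e(f)\le\frac1{VD}.
\end{equation}

It remains to bound the probability $\pi$ that $f=0$ and opening $S$ creates a path
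from $a$ to $b$. Suppose first that $pD\le1/2$. Delete the arcs of $S$ from the new
path. One of the pieces left has length at least $\ell=\lceil(t-r)/(r+1)\rceil$. It is
open in $\omega$, and it starts at the head or ends at the tail of an arc of $S$. By
counting paths, $\pi\le2r2^{-\ell}\to0$.

Suppose instead that $pD>1/2$. List $S$ as $e_1,e_2,\dots$ in order of level. Let
$A_e$ and $B_e$ be as in Section \ref{sec:prelim}. Let $A_e^S$ be the event that the
tail of $e$ is reached from $a$ once $S$ is opened, and put
\[
\pi_i=\P\big(A_{e_i}^S\cap B_{e_i}\cap\{f=0\}\big).
\]
Looking at the last arc of $S$ on a new path shows that $\pi\le\sum_i\pi_i$. Fix
$e=e_i$, and let $u$ be its tail. The same argument shows that
\begin{equation}\label{eq:earlier}
\P\big(A_e^S\cap\{u\to b\}\cap\{f=0\}\big)\le\sum_{l<i}\pi_l.
\end{equation}

Let $R$ be the number of arcs $z$ leaving $u$ for which $B_z$ occurs, and fix $c>0$.
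The event defining $\pi_i$ is covered by the three events
\[
A_e\cap B_e\cap\{f=0\},\qquad B_e\cap\{R\le c/p\},\qquad
H=(A_e^S\setminus A_e)\cap\{f=0\}\cap\{R>c/p\}.
\]
The first has probability at most $\Inf_e(f)\le2/V$, by \eqref{eq:infsym}. By
arc-transitivity, the second has probability
$\E[R\ind_{\{R\le c/p\}}]/D\le2c$. The event $H$ does not depend on the arcs leaving
$u$, because these arcs cannot affect $f$ when $u$ is not reached from $a$. Hence
$\P(H\cap\{u\to b\})\ge(1-e^{-c})\P(H)$. Together with \eqref{eq:earlier}, this gives
\[
\pi_i\le\frac2V+2c+\frac1{1-e^{-c}}\sum_{l<i}\pi_l.
\]
Since $c$ is arbitrary, induction on $i$ shows that $\pi_i\to0$ uniformly in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transitive}]
We claim that $\gamma_n(\eps):=\sup_t\Cov_\eps(f_{n,t})$ tends to $0$ for each
$\eps\in(0,1]$. By passing to subsequences, it is enough to consider sequences $t_n$
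that are bounded or tend to infinity. If $t_n$ is bounded, then
$\Var(f_{n,t_n})\to0$, because $\tau_n\to\infty$ in probability. If $t_n\to\infty$,
apply Lemma \ref{lem:symmetric} and Theorem \ref{thm:main}. This proves the claim. By
\eqref{eq:noise} and Cauchy--Schwarz, the supremum in (a) is at most
$\gamma_n(\eps)$, so (a) follows.

For (b), let $Z=\int_0^1\ind_{\{\tau_n(s)\ge t_n\}}\,ds$, so that
$\E[Z]=\P(\tau_n\ge t_n)$. Two configurations separated by time $s$ have the law of
$(\omega,\omega^{\eps})$ with $\eps=1-e^{-s}$. Therefore
\[
\Var(Z)\le\alpha_n:=2\int_0^1\gamma_n(1-e^{-s})\,ds,
\]
and $\alpha_n\to0$ by dominated convergence. Put $q_n=\alpha_n^{1/4}+1/n$. If
$\E[Z]\ge q_n$, then Chebyshev's inequality gives
$\P(Z=0)\le\alpha_n/q_n^2\le\alpha_n^{1/2}\to0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABGM} D. Ahlberg, E. Broman, S. Griffiths and R. Morris. Noise sensitivity
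in continuum percolation. \emph{Israel J. Math.} 201 (2014).

\bibitem{AHT} D. Ahlberg, M. Hillairet and E. Toropova. Noise sensitivity in
last-passage percolation. arXiv:2601.05361.

\bibitem{AKN} M. Aizenman, H. Kesten and C. M. Newman. Uniqueness of the infinite
cluster and continuity of connectivity functions for short and long range
percolation. \emph{Comm. Math. Phys.} 111 (1987).

\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy. Efficient testing
of large graphs. \emph{Combinatorica} 20 (2000).

\bibitem{ABMT} C. Alves, R. Baldasso, C. G. Moreira and A. Teixeira. Percolation on
hierarchical lattices. arXiv:2606.11503.

\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm. Noise sensitivity of Boolean
functions and applications to percolation. \emph{Publ. Math. IH\'ES} 90 (1999).

\bibitem{BG} C. Bezuidenhout and G. Grimmett. The critical contact process dies out.
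\emph{Ann. Probab.} 18 (1990).

\bibitem{BBR} S. Bhamidi, A. Budhiraja and S. Ray. The sharp dynamical maximum of the
critical Erd\H{o}s--R\'enyi random graph. arXiv:2612.07606.

\bibitem{Ce} R. Cerf. A lower bound on the two-arms exponent for critical percolation
on the lattice. \emph{Ann. Probab.} 43 (2015).

\bibitem{EF} T. Ellis and O. N. Feldheim. The Brownian web is a two-dimensional black
noise. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).

\bibitem{FKR} J. Fernley, B. Kolesnik and M. I. Roberts. The fractal dimension of the
exceptional times of the critical dynamical Erd\H{o}s--R\'enyi graph.
arXiv:2612.13603.

\bibitem{Fr} E. Friedgut. Sharp thresholds of graph properties, and the $k$-SAT
problem. With an appendix by J. Bourgain. \emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem{GPS} C. Garban, G. Pete and O. Schramm. The Fourier spectrum of critical
percolation. \emph{Acta Math.} 205 (2010).

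\bibitem{Ha} T. E. Harris. A lower bound for the critical probability in a certain
percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960).

\bibitem{HS} P. Holme and J. Saram\"aki. Temporal networks. \emph{Phys. Rep.} 519
(2012).

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer. Hypercontractivity for
global functions and sharp thresholds. \emph{J. Amer. Math. Soc.} 37 (2024).

\bibitem{LP} E. Lubetzky and Y. Peled. Noise sensitivity of critical random graphs.
\emph{Israel J. Math.} 252 (2022).

\bibitem{LS} E. Lubetzky and J. E. Steif. Strong noise sensitivity and random graphs.
\emph{Ann. Probab.} 43 (2015).

\bibitem{MS} E. F. Moore and C. E. Shannon. Reliable circuits using less reliable
relays. \emph{J. Franklin Inst.} 262 (1956).

\bibitem{OS} R. O'Donnell and R. A. Servedio. Learning monotone decision trees in
polynomial time. \emph{SIAM J. Comput.} 37 (2007).

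\bibitem{RS} M. I. Roberts and B. \c{S}eng\"ul. Exceptional times of the critical
dynamical Erd\H{o}s--R\'enyi graph. \emph{Ann. Appl. Probab.} 28 (2018).

\bibitem{SS} O. Schramm and J. E. Steif. Quantitative noise sensitivity and
exceptional times for percolation. \emph{Ann. of Math.} 171 (2010).

\bibitem{TV} V. Tassion and H. Vanneuville. Noise sensitivity of percolation via
differential inequalities. arXiv:2011.04572.

\end{thebibliography}

\end{document}
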